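# The sharp mixing window and the cutoff profiles of non-negatively curved diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salez proved that the mixing window of a non-negatively curved diffusion with spectral gap $\lambda$ is $O_\varepsilon(\sqrt{t_{\rm mix}/\lambda}+1/\lambda)$. We prove the sharp form of this estimate: for $\varepsilon\le 1/4$,
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le \Phi^{-1}(1-\varepsilon)\sqrt{\frac{2\,t_{\rm mix}(1-\varepsilon)}{\lambda}}+\frac{C}{\lambda}\log\frac1\varepsilon ,$$
where $\Phi$ is the Gaussian distribution function and $C$ is universal. The leading coefficient is optimal for every $\varepsilon$, and the remainder has the optimal order. We also determine all cutoff profiles on the scale $\sqrt{t_{\rm mix}/(2\lambda)}$: they are exactly the tails of monotone $1$-Lipschitz images of a standard Gaussian. The proof combines a parabolic comparison argument with an asymptotically sharp Buser inequality for small sets.

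## 1. Introduction

### Setting

Let $M$ be a complete connected Riemannian manifold without boundary. Let $\mu=e^{-U}\mathrm{vol}$ be a probability measure, with $U$ smooth and
$$\mathrm{Ric}+\nabla^2U\ \ge\ \kappa\ \ge\ 0 .$$
This includes smooth convex potentials on $\mathbb R^d$ and compact manifolds with non-negative Ricci curvature. Let $(P_t)$ be the semigroup generated by $L=\Delta-\nabla U\cdot\nabla$, and let $\lambda>0$ be its spectral gap. Start the diffusion at an arbitrary point, and write $\mu_t=f_t\,\mu$ for its law at time $t>0$. Set
$$\mathrm{tv}(t)=\int(f_t-1)_+\,d\mu,\qquad t_{\rm mix}(\varepsilon)=\inf\{t>0:\mathrm{tv}(t)\le\varepsilon\},\qquad w(\varepsilon)=t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon).$$
Finally, let $\phi=\Phi'$ and
$$\sigma(t)^2=\frac{1-e^{-2\kappa t}}{\kappa}\le 2t\qquad(\sigma(t)^2=2t\text{ if }\kappa=0).$$

### Previous results

Salez [S] proved that, for $\varepsilon<1/2$,
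$$w(\varepsilon)\le \frac3{\lambda\varepsilon^3}+3\sqrt{\frac{t_{\rm mix}(1-\varepsilon)}{\lambda\varepsilon^3}} .$$
In particular, the product condition $\lambda t_{\rm mix}\to\infty$ implies cutoff. To my knowledge, the best bound for $\kappa=0$ is that of Pedrotti and Salez [PS1]:
$$w(\varepsilon)\le\frac3\varepsilon\left(\frac1\lambda+\sqrt{\frac{t_{\rm mix}(1-\varepsilon)}\lambda}\right).\tag{1}$$

For $\kappa>0$, the bound $3/(\kappa\varepsilon^2)$ of [S] was improved by Pedrotti and Salez [PS2] to $\frac3{2\kappa}\log\frac1\varepsilon$, for general Markov processes. Pedrotti [P] treats log-Lipschitz perturbations of strongly log-concave measures. In the unperturbed case his estimate is $O_\varepsilon(1/\sqrt{\kappa\lambda})$.

These results do not identify the optimal constant or the possible shapes of the transition. For general Markov chains, every cutoff profile is possible (Teyssier [T]).

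### New results

**Theorem 1 (sharp window).** For all $0<\varepsilon<\delta<1$,
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(\delta)\ \le\ \frac{\Phi^{-1}(\delta)-\Phi^{-1}(\varepsilon)}{2\sqrt\lambda}\;\sigma\big(t_{\rm mix}(\delta)\big)+\frac{700}\lambda\log\frac1{\varepsilon(\delta-\varepsilon)(1-\delta)} .$$
In particular, for $\varepsilon\le1/4$,
$$w(\varepsilon)\ \le\ \Phi^{-1}(1-\varepsilon)\sqrt{\frac{\min\{2t_{\rm mix}(1-\varepsilon),\,1/\kappa\}}{\lambda}}+\frac{1750}\lambda\log\frac1\varepsilon.\tag{2}$$

The leading factor $3/\varepsilon$ in (1) is thus replaced by $\sqrt2\,\Phi^{-1}(1-\varepsilon)\le2\sqrt{\log(1/\varepsilon)}$. Since $\sigma$ is increasing, the theorem also holds for worst-case mixing times over any set of starting points.

The next theorem shows that, for $\kappa=0$, there is no further constraint at leading order. Consider a sequence of diffusions as above, with spectral gaps $\lambda_n$ and $t_n=t^{(n)}_{\rm mix}(1/2)$. Define the rescaled quantile functions
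$$\psi_n(z)=\frac{t^{(n)}_{\rm mix}(\Phi(-z))-t_n}{\sqrt{t_n/(2\lambda_n)}},\qquad z\in\mathbb R .$$
Let $\mathcal C$ be the set of non-decreasing $1$-Lipschitz maps $\psi:\mathbb R\to\mathbb R$ with $\psi(0)=0$.

**Theorem 2 (classification of profiles).**

(a) If $\lambda_nt_n\to\infty$, then every subsequence of $(\psi_n)$ has a further subsequence converging locally uniformly to some $\psi\in\mathcal C$.

(b) For every $\psi\in\mathcal C$, there are smooth convex potentials on $\mathbb R^2$ and deterministic starting points such that $\lambda_nt_n\to\infty$ and $\psi_n\to\psi$ locally uniformly.

In terms of the distance to equilibrium, $\psi_n\to\psi$ means that
$$\mathrm{tv}_n\Big(t_n+u\sqrt{t_n/(2\lambda_n)}\Big)\longrightarrow\mathbb P(\psi(Z)>u),\qquad Z\sim N(0,1),$$
at every continuity point $u$ of the limit. Sequences whose window is of smaller order correspond to $\psi\equiv0$.

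**Optimality.** Taking $\psi(z)=z$ shows that the coefficient of the first term in Theorem 1 cannot be lowered for any pair $\varepsilon<\delta$. This remains true if an arbitrary remainder $C(\varepsilon,\delta)/\lambda$ is allowed.

For Brownian motion on a circle, testing against the first cosine gives $\mathrm{tv}(t)\ge\frac12e^{-\lambda t}$. Hence $w(\varepsilon)\ge(1-o(1))\lambda^{-1}\log(1/\varepsilon)$ as $\varepsilon\to0$, while the first term of (2) is $O(\sqrt{\log(1/\varepsilon)})$. So the remainder in (2) is optimal up to its numerical constant, which I have not optimized.

We also prove a bound that loses a constant factor in the leading term but has small constants throughout.

**Theorem 3.** For every $\varepsilon\in(0,1/2)$,
$$\sqrt{t_{\rm mix}(\varepsilon)}\ \le\ \sqrt{t_{\rm mix}(1-\varepsilon)}+\sqrt{\frac{2\log(2/\varepsilon)}\lambda}.$$

Squaring shows that this improves both terms of (1) for every $\varepsilon$.

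The geometric input to Theorem 1 is the following inequality. Here $\mathrm{Per}_\nu$ denotes perimeter weighted by the density of $\nu$.

**Theorem 4 (Buser inequality for small sets).** If $\mu(A)=m\in(0,1)$, then
$$\mathrm{Per}_\mu(A)\ \ge\ \frac{2\sqrt\lambda\;m}{1+83/\log^2 m}.$$

The Buser–Ledoux inequality [Bu, Le] gives $\mathrm{Per}_\mu(A)\ge c\sqrt\lambda\, m$ for $m\le1/2$. Theorem 4 says that small sets achieve the constant $2$ of Cheeger's inequality $h\le2\sqrt\lambda$. The error is integrable in $\log(1/m)$, which is what allows a remainder independent of $\lambda t_{\rm mix}$ in Theorem 1.

Salez states his theorem in an axiomatic Bakry–Émery framework, with weighted manifolds as the examples. I work on smooth weighted manifolds because the proof of Theorem 4 is geometric.

## 2. Standard facts

The density $f_t$ is smooth and positive. The map $t\mapsto f_t$ is differentiable in $L^2(\mu)$ on $(0,\infty)$, with derivative $Lf_t$. Hence, if $\varphi'$ is Lipschitz and piecewise $C^1$,
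$$\frac d{dt}\int\varphi(f_t)\,d\mu=-\int\varphi''(f_t)|\nabla f_t|^2\,d\mu.\tag{3}$$
The function $\mathrm{tv}$ is continuous and non-increasing, with limits $1$ at $0$ and $0$ at $\infty$.

**Local inequalities.** Let $\mathcal I=\phi\circ\Phi^{-1}$. It is concave on $[0,1]$ and vanishes at the endpoints. Bakry and Ledoux [BL] proved that
$$\mathcal I(P_tg)\le P_t\sqrt{\mathcal I(g)^2+\sigma(t)^2|\nabla g|^2}$$
for smooth $g$ with values in $[0,1]$. Approximating indicators gives
$$\mathrm{Per}_{\mu_t}(A)\ge \mathcal I(\mu_t(A))/\sigma(t).\tag{4}$$
We also use the local logarithmic Sobolev inequality and a consequence of the reverse local Poincaré inequality [BGL, §5.5 and §4.7]:
$$\mathrm{Ent}_{\mu_t}(g)\le t\int\frac{|\nabla g|^2}g\,d\mu_t\quad(g>0),\tag{5}$$
$$\|P_t(x,\cdot)-P_t(x',\cdot)\|_{\rm TV}\le \mathrm{dist}(x,x')/\sqrt t.\tag{6}$$

**Isoperimetric minimizers.** We use the standard ingredients of the Lévy–Gromov method; see [Gr], [Mo] and [Mi2, §§2–3]. Let $\dim M\ge2$ and $m\in(0,1)$.

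- There is an open set $A$ minimizing $\mathrm{Per}_\mu$ among sets of measure $m$.
- Up to a closed set of Hausdorff dimension at most $\dim M-8$, the boundary $\partial A$ is a smooth hypersurface $\Sigma$ of constant weighted mean curvature $\mathsf h$. Its weighted area measure $\mu_\Sigma$ has mass $\mathrm{Per}_\mu(A)$.
- Any point of $\partial A$ that is nearest to a point of $M\setminus\partial A$ lies in $\Sigma$.

Let $\varrho$ be the signed distance to $\partial A$, negative in $A$. Normal coordinates, taken up to the cut distances $c_\pm(z)$, give
$$\int F(\varrho)\,d\mu=\int_\Sigma\int_{-c_-(z)}^{c_+(z)}F(s)J_z(s)\,ds\,d\mu_\Sigma(z)\qquad(F\ge0).\tag{7}$$
The weighted Jacobian satisfies $J_z(0)=1$ and $J_z'(0)=\mathsf h$. By the Heintze–Karcher computation and $\mathrm{Ric}+\nabla^2U\ge0$, the function $\log J_z$ is concave.

## 3. Proof of Theorem 4

We bound the mean curvature as in [Mi1], and then use a radial test function as in Cheng's comparison theorem [Ch].

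We may assume $\dim M\ge2$, by taking the product with a short circle, which does not change $\lambda$. We may also assume that $A$ is a minimizer. Put $v=\mathrm{Per}_\mu(A)/m>0$ and $y=\log(1/m)$.

Concavity gives $J_z(s)\le e^{\mathsf hs}$. If $\mathsf h>0$, integrating over $s<0$ in (7) gives $m\le vm/\mathsf h$. So $\mathsf h\le v$ in all cases. Therefore
$$J_z'(s)\le vJ_z(s)\quad(s\ge0),\qquad \mu(\varrho<R)\le m+vm\int_0^Re^{vs}ds=me^{vR}\quad(R>0).\tag{8}$$

Let $\omega=2\pi v/y$ and $E=v^2/4+\omega^2$, and set
$$G(s)=e^{-vs/2}\Big(\cos\omega s+\frac v{2\omega}\sin\omega s\Big).$$
Then $G''+vG'=-EG$ and $G'(s)=-\frac E\omega e^{-vs/2}\sin\omega s$. The first positive zero $R$ of $G$ satisfies $R<\pi/\omega=y/(2v)$, and $GG'\le0$ on $[0,R]$. By (8), on $[0,R\wedge c_+(z))$ we have
$$(GG'J_z)'\ge\big(G'^2+G(G''+vG')\big)J_z=(G'^2-EG^2)J_z .$$
The function $GG'J_z$ vanishes at $0$ and is non-positive. Hence the integral of $(G'^2-EG^2)J_z$ over this interval is non-positive.

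Redefine $G$ to be $1$ on $(-\infty,0]$ and $0$ on $[R,\infty)$. By (7), the bounded Lipschitz function $g=G(\varrho)$ satisfies $\int|\nabla g|^2d\mu\le E\int g^2d\mu$. By (8), $\mu(g\ne0)\le e^{-y/2}$, so Cauchy–Schwarz gives $\mathrm{Var}_\mu(g)\ge(1-e^{-y/2})\int g^2d\mu$. The Poincaré inequality now yields
$$4\lambda\le v^2\,\frac{1+16\pi^2/y^2}{1-e^{-y/2}}\le v^2\Big(1+\frac{158}{y^2}\Big)\Big(1+\frac8{y^2}\Big)\le v^2\Big(1+\frac{83}{y^2}\Big)^2,$$
where we used $e^{y/2}-1\ge y^2/8$. ∎

## 4. Proof of Theorem 1

The boundary of a superlevel set of $f_t$ has two lower bounds: Theorem 4 for $\mu$, and (4) for $\mu_t$. Together they give a nonlinear parabolic inequality for $\int(f_t-r)_+d\mu$, in the spirit of symmetrization arguments. We compare this function with an explicit barrier for large $r$, and then descend to $r=1$ using the spectral gap.

### 4.1 Normalization

Multiplying the metric by $4\lambda$ multiplies times and $\sigma^2$ by $4\lambda$ and makes the gap $1/4$. So assume $\lambda=1/4$. Put
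$$t_0=t_{\rm mix}(\delta),\quad t_1=t_{\rm mix}(\varepsilon),\quad a=\Phi^{-1}(\delta),\quad b=\Phi^{-1}(\varepsilon),\quad\Lambda=\log\frac1{\varepsilon(\delta-\varepsilon)(1-\delta)}.$$
Then $\Lambda\ge\log27>3$. From $\Phi(-|z|)\le e^{-z^2/2}$ and $\phi\le1$ we get
$$a^2,\,b^2\le2\Lambda,\qquad e^{-\Lambda}\le \delta-\varepsilon\le a-b\le3\sqrt\Lambda.\tag{9}$$
Define the constants
$$\sigma=\sigma(t_1)+600\sqrt\Lambda,\qquad T=(a-b)\sigma+600\Lambda,\qquad\zeta=11\sqrt\Lambda/\sigma .$$
Since $T/\sigma\le4\sqrt\Lambda$,
$$\zeta\le\tfrac1{50},\qquad1+|a|+2T/\sigma\le\zeta\sigma,\qquad9\zeta T\le396\Lambda.\tag{10}$$

We shall prove that $t_1-t_0\le T$. Suppose, for a contradiction, that $t_1>t_0+T$. Then $\sigma(t_0+t)\le\sigma$ for all $t\in[0,T]$.

### 4.2 A parabolic inequality

For $t\in[0,T]$ and $r>1$, let
$$H(t,r)=\int(f_{t_0+t}-r)_+\,d\mu,\qquad m(t,r)=\mu(f_{t_0+t}>r).$$
The function $H$ is continuous, convex in $r$, non-increasing in each variable, and at most $\delta$.

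The set $\{f_{t_0+t}>r\}$ has $\mu$-measure $m\le1/r$ and $\mu_{t_0+t}$-measure $H+rm$. If $r$ is a regular value, its $\mu_{t_0+t}$-perimeter is $r$ times its $\mu$-perimeter. So Theorem 4, (4) and Sard's theorem give, for each $t$ and almost every $r$,
$$\mathrm{Per}_\mu(f_{t_0+t}>r)\ \ge\ \mathcal P(t,r):=\max\Big\{v(r)\,m,\ \frac{\mathcal I(H+rm)}{\sigma r}\Big\},\qquad v(r):=\frac1{1+83/\log^2r}.$$

**Lemma 5.** For every constant $\beta>0$, we have $\partial_tH-\beta^2\partial_r^2H\le-2\beta\mathcal P$ in the sense of distributions on $(0,T)\times(1,\infty)$.

*Proof.* Let $0\le\chi\in C_c^\infty(1,\infty)$, and write $f=f_{t_0+t}$. Apply (3) with $\varphi(u)=\int\chi(r)(u-r)_+dr$, so that $\varphi''=\chi$. Since $\int\chi''H\,dr=\int\chi(f)\,d\mu$,
$$\frac d{dt}\int\chi H\,dr-\beta^2\int\chi''H\,dr=-\int\chi(f)\big(|\nabla f|^2+\beta^2\big)d\mu\le-2\beta\int\chi(f)|\nabla f|\,d\mu .$$
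By the coarea formula, the last integral equals $\int\chi(r)\mathrm{Per}_\mu(f>r)\,dr$, which is at least $\int\chi\mathcal P\,dr$. ∎

**Lemma 6.** Let $r_0\ge1$, and let $\bar H$ be $C^2$ on $[0,T]\times(r_0,\infty)$. Suppose that $H\le\bar H$ for $t\le \hat t$, with equality at a point $(\hat t,\hat r)$ where $\hat t>0$, $\partial_t\bar H<0$ and $\partial_r\bar H<0$. Then, at that point,
$$m=-\partial_r\bar H,\qquad(-\partial_t\bar H)\,\partial_r^2\bar H\ge\mathcal P^2 .$$

*Proof.* The convex function $H(\hat t,\cdot)$ is touched from above by a differentiable function. It is therefore differentiable at $\hat r$, with the same derivative. For small $\eta>0$,
$$\frac{H(t,r)-H(t,r+\eta)}\eta\le m(t,r)\le\frac{H(t,r-\eta)-H(t,r)}\eta .$$
It follows that $m=-\partial_r\bar H>0$ at $(\hat t,\hat r)$, and that $m$ is jointly continuous there. Hence $\mathcal P$ is positive and continuous at this point.

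Suppose the second assertion fails. Let $\beta$ be the value of $-\partial_t\bar H/\mathcal P$ at $(\hat t,\hat r)$. Then $-\partial_t\bar H+\beta^2\partial_r^2\bar H<2\beta\mathcal P$ at this point. By Lemma 5 and continuity, there is $c>0$ such that $(\partial_t-\beta^2\partial_r^2)(H-\bar H)\le-c$ nearby. Thus
$$H-\bar H+\frac c2(t-\hat t)-\frac c{4\beta^2}(r-\hat r)^2$$
is a continuous distributional subsolution of $\partial_t-\beta^2\partial_r^2$ on a small rectangle $[\hat t-\eta,\hat t]\times[\hat r-\eta,\hat r+\eta]$. It is negative on the parabolic boundary and zero at $(\hat t,\hat r)$. This contradicts the weak maximum principle, which extends to such subsolutions by mollification. ∎

### 4.3 The barrier

**Proposition 7.** For $t\in[0,T]$,
$$H(t,e^{50})\le\bar h(t):=\Phi\Big(a+\frac{500\Lambda-t}\sigma\Big).$$

*Proof.* We use the variable $x=\log r-20\in(0,\infty)$. Define
$$\ell(t)=100+\frac t4,\qquad s(t)=1-\frac{800}{\ell(t)^2}-9\zeta\in(0,1),\qquad\Theta(\xi)=\min(\xi,1)+\tanh\big((\xi-1)_+\big).$$
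The function $\Theta$ is $C^2$ and concave, with $\Theta(0)=0$ and $\Theta<2$. The barrier is $\bar H=\Phi(z)$, where $z=a+D/\sigma$ and
$$D(t,x)=200-\int_0^ts(t')\,dt'+\frac{700}x-\ell(t)\,\Theta\Big(\frac x{\ell(t)}\Big).$$

*Derivatives.* Write $\xi=x/\ell$ and $\theta=\tanh((\xi-1)_+)$, and put $p=-\partial_xD$ and $q=-\partial_tD$. Then
$$p=\frac{700}{x^2}+1-\theta^2,\qquad\partial_x^2D=\frac{1400}{x^3}+\frac{2\theta(1-\theta^2)}\ell,\qquad s\le q\le s+\frac{\theta^2}2.\tag{11}$$
For the last statement, note that $q=s+\frac14(\Theta-\xi\Theta')$. The bracket vanishes for $\xi\le1$ and is non-negative by concavity. For $\xi\ge1$ it equals $1+\theta-\xi(1-\theta^2)$, which is at most $(1+\theta)\theta^2\le2\theta^2$ because $\xi\ge1+\theta$.

We also have
$$-\partial_t\bar H=\frac{\phi(z)}\sigma q,\qquad-r\partial_r\bar H=\frac{\phi(z)}\sigma p,\qquad r^2\partial_r^2\bar H=\frac{\phi(z)}\sigma N,\qquad N:=p+\partial_x^2D-\frac{zp^2}\sigma .$$

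*First contact.* We claim that $H<\bar H$ everywhere. This holds in three boundary regimes.

- At $t=0$, we have $D>0$, so $\bar H>\delta\ge H$.
- As $x\downarrow0$, we have $\bar H\to1$ uniformly in $t$.
- We have $D\ge200-t-2\ell\ge-2T$, so $\bar H$ is bounded away from zero. On the other hand, $H(t,r)\le H(0,r)\to0$ as $r\to\infty$.

So if the claim fails, there is a first contact point, and Lemma 6 applies to it. At that point $\Phi(z)=H\le\delta$, so $a-2T/\sigma\le z\le a$. By (10), $1+|z|\le\zeta\sigma$. Multiplying the inequality of Lemma 6 by $r^2\sigma^2/\phi(z)^2$ gives
$$qN\ \ge\ \max\Big\{v(r)\,p,\ \frac{\mathcal I\big(\Phi(z)+\phi(z)p/\sigma\big)}{\phi(z)}\Big\}^2.\tag{12}$$
We show that (12) is impossible.

*Case 1: $x\le\ell$.* Let $\alpha=700/x^2$. Then $p=1+\alpha$, $\partial_x^2D=2\alpha/x$ and $q=s$. Moreover $v^2\ge1-\eta$, where $\eta=166/(x+20)^2\le\min\{\frac12,\frac\alpha4\}$. Since $p\ge2\sqrt\alpha\ge8/x$,
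$$v^2p^2-p\ \ge\ p\big(\alpha(1-\eta)-\eta\big)\ \ge\ \frac{p\alpha}4\ \ge\ \partial_x^2D .$$
Hence $N\le v^2p^2+\zeta p^2\le(1+2\zeta)v^2p^2$. Therefore
$$qN\le(1-9\zeta)(1+2\zeta)v^2p^2<v^2p^2,$$
which contradicts (12).

*Case 2: $x>\ell$.* Now $p\le2$. Using (11), $\ell\ge100$, and $2\theta/\ell\le\theta^2/2+2/\ell^2$, we get
$$N\le1-\frac{\theta^2}2+\frac{716}{\ell^2}+4\zeta .$$
Thus $q+N\le2-5\zeta$. Since $q>0$, this implies $qN\le(1-\frac52\zeta)^2$.

On the other hand, use the concavity of $\mathcal I$ on $[\Phi(z),1]$ and the Mills ratio bound $\phi(z)/(1-\Phi(z))\le1+|z|$. They give
$$\frac{\mathcal I\big(\Phi(z)+\phi(z)p/\sigma\big)}{\phi(z)}\ \ge\ 1-\frac{\phi(z)}{1-\Phi(z)}\cdot\frac p\sigma\ \ge\ 1-2\zeta .$$
This again contradicts (12), so the claim holds.

*Evaluation.* Take $x=30$. Since $\int_0^\infty800\,\ell^{-2}dt=32$, (10) gives
$$D(t,30)\le226+9\zeta T-t\le500\Lambda-t .\qquad∎$$

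### 4.4 From level $e^{50}$ to total variation

Let $R=e^{50}$, and set
$$h(t)=H(t,R),\qquad g_t=f_{t_0+t}\wedge R,\qquad V(t)=\mathrm{Var}_\mu(g_t).$$
Note that $\int g_t\,d\mu=1-h(t)$. We first show that
$$V(t)\le2R\Big(\bar h(t)-h(t)+\frac2\sigma+e^{-t/2}\Big),\qquad t\in[0,T].\tag{13}$$

Let $\varphi(u)=(u\wedge R)^2+2R(u-R)_+\le2Ru$, and let $Q(t)=\int\varphi(f_{t_0+t})\,d\mu\le2R$. Then $Q=V+\Psi(h)$, where $\Psi(h)=(1-h)^2+2Rh$. By (3) and the Poincaré inequality,
$$Q'=-2\int|\nabla g_t|^2d\mu\le-\tfrac12V=-\tfrac12\big(Q-\Psi(h)\big).$$
Hence
$$Q(t)\le2Re^{-t/2}+\int_0^t\tfrac12e^{-u/2}\,\Psi(h(t-u))\,du .$$
Now $h$ is non-increasing, $h\le\bar h$, the function $\bar h$ is $(1/\sigma)$-Lipschitz, and $\Psi'\le2R$ on $[0,1]$. Therefore
$$\Psi(h(t-u))\le\Psi(h(t))+2R\big(\bar h(t)-h(t)+u/\sigma\big).$$
The right side is non-negative, so we may insert it and extend the integral to $[0,\infty)$. This proves (13).

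Now fix $t=(a-b)\sigma+500\Lambda+1$ and $u=100+12\Lambda$, so that $t+u<T$. We drop the argument $t$ from $h$, $\bar h$ and $V$. By (9) and $\sigma\ge1$,
$$\bar h=\Phi\Big(b-\frac1\sigma\Big)\le\varepsilon-\frac{\phi(|b|+1)}\sigma\le\varepsilon-\frac{e^{-3\Lambda}}\sigma,\qquad\frac2\sigma+e^{-t/2}\le\frac2\sigma+\frac1{(a-b)\sigma}\le\frac{e^{2\Lambda}}\sigma.\tag{14}$$

The function $Y=P_ug_t-(1-h)$ is centered, and $\int Y^2d\mu\le e^{-u/2}V$. Put $k=\max\{h,\varepsilon/2\}$. From $f_{t_0+t+u}=P_ug_t+P_u(f_{t_0+t}-R)_+$ we obtain
$$\mathrm{tv}(t_0+t+u)\le h+\int(Y-h)_+\,d\mu\le\int\max\{Y,k\}\,d\mu\le k+\frac1{4k}\int Y^2d\mu .$$
Since $Re^{-u/2}/\varepsilon\le e^{-5\Lambda}$, (13) and (14) give
$$\mathrm{tv}(t_0+t+u)\le k+e^{-5\Lambda}(\bar h-h)+\frac{e^{-3\Lambda}}\sigma .$$
If $k=h$, the right side is at most $\bar h+e^{-3\Lambda}/\sigma\le\varepsilon$. If $k=\varepsilon/2$, it is at most $\varepsilon/2+2e^{-3\Lambda}\le\varepsilon$. In both cases $t_1\le t_0+t+u<t_0+T$, which contradicts our assumption.

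### 4.5 Conclusion

We have proved that
$$t_1-t_0\le T\le(a-b)\sigma(t_1)+2400\Lambda .$$
Since $t\mapsto\sigma(t)^2$ is $2$-Lipschitz,
$$\sigma(t_1)^2\le\sigma(t_0)^2+6\sqrt\Lambda\,\sigma(t_1)+4800\Lambda .$$
Completing the square gives $\sigma(t_1)\le\sigma(t_0)+73\sqrt\Lambda$. Hence $t_1-t_0\le(a-b)\sigma(t_0)+2800\Lambda$. Undoing the normalization gives the first assertion of Theorem 1.

For (2), take $\delta=1-\varepsilon$, and note that $\Lambda\le\frac52\log(1/\varepsilon)$ when $\varepsilon\le1/4$. ∎

## 5. Proof of Theorem 2

### Part (a)

Write $t_n(z)=t^{(n)}_{\rm mix}(\Phi(-z))$. For fixed $z<z'$, Theorem 1 gives
$$0\le t_n(z')-t_n(z)\le(z'-z)\sqrt{t_n(z)/(2\lambda_n)}+O(1/\lambda_n).$$
The case $z=0$, together with monotonicity, shows that $t_n(z')\le(1+o(1))t_n$ for every fixed $z'$. Therefore
$$0\le\psi_n(z')-\psi_n(z)\le z'-z+o(1).$$
Helly's selection theorem gives pointwise subsequential limits, and they lie in $\mathcal C$. The convergence is locally uniform because the $\psi_n$ are monotone and the limit is continuous.

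### Part (b)

By approximation and a diagonal argument, we may assume that $\psi$ is smooth and $0<\inf\psi'\le\sup\psi'\le1$.

In the construction, one coordinate drifts toward the origin at unit speed and accumulates Gaussian fluctuations. The other coordinate is an almost deterministic clock. At time $n$, the clock briefly switches on a convex potential whose gradient flow applies $\psi$ to these fluctuations.

**The contracting flow.** Let $\gamma$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. The diffeomorphisms $F_s=(1-\gamma(s))\,\mathrm{id}+\gamma(s)\psi$ form the flow of the vector field
$$b_s=\gamma'(s)\,(\psi-\mathrm{id})\circ F_s^{-1}.$$
Each $b_s$ is non-increasing, and is Lipschitz uniformly in $s$.

For large $n$, put $\sigma=\sqrt{2n}$ and $d=n^{2/3}$. Choose $h\in C_c^\infty((n,n+1)\times\mathbb R)$ with $h\le0$ and
$$-\partial_yh(t,y)=\sigma\,b_{t-n}\big((y-d)/\sigma\big)\qquad\text{for }|y|\le4n .$$
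To obtain $h$, take a primitive in $y$, subtract a large bump function of $t$, and multiply by a cutoff in $y$.

Next choose a smooth even function $W$ such that:

- $W''>0$ everywhere;
- $|W'-1|\le1/n$ on $[1/n,3n]$;
- on $[4n,\infty)$, $W''$ is a constant larger than $\|\partial_y^2h\|_\infty$.

Then $W''+\partial_y^2h>0$ everywhere.

Let $\nu\propto e^{-W}$. As $n\to\infty$, its density converges pointwise to $\frac12e^{-|y|}$ and is dominated by $Ce^{-|y|/2}$. We claim that its spectral gap $\lambda(\nu)$ tends to $1/4$. The upper bound follows from compactly supported test functions, since the Laplace law has gap $1/4$. For the lower bound, an even log-concave density $p$ has Cheeger constant $2p(0)$ [Bo], so its gap is at least $p(0)^2$.

**The potential.** For $\rho\ge1$, let $\vartheta(r)=n+2-\rho^{-1}\log r$. Up to an additive constant, define
$$U(r,y)=\frac{\rho r^2}2+W(y)+h(\vartheta(r),y),$$
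where the last term is zero for $r\le e^\rho$. Start the diffusion $(R_t,Y_t)$ at $(e^{\rho(n+2)},\,n+d)$. We record three facts as $\rho\to\infty$ with $n$ fixed.

(i) *$U$ is convex for large $\rho$.* On the support of the last term, $|\vartheta'|$ and $|\vartheta''|$ are at most $e^{-\rho}$. So on this support $\partial_r^2U=\rho+o(1)$ and $\partial_r\partial_yU=o(1)$, while $\partial_y^2U$ has a positive lower bound independent of $\rho$. Elsewhere the Hessian is diagonal and positive.

(ii) *The gap of $\mu$ tends to $\lambda(\nu)$, and its first absolute moment tends to that of $\nu$.* Let $\mu^0=N(0,1/\rho)\otimes\nu$. Then $\mu\propto e^{-h}\mu^0$, with $1\le e^{-h}\le1+C_n\mathbf 1_{\{r>1\}}$. This gives the moment statement. It also gives the upper bound on the gap, by testing with functions of $y$.

For the lower bound, let $\int g\,d\mu^0=0$. Split $g$ into its average over $r$ and the remainder. The Gaussian Poincaré inequality and Chebyshev's inequality give
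$$\int_{\{r>1\}}g^2\,d\mu^0\le\frac2\rho\int\big(|\nabla g|^2+g^2\big)\,d\mu^0 .$$
By tensorization of the Poincaré inequality, uniformly in $g$,
$$\int g^2e^{-h}d\mu^0\le\big(\lambda(\nu)^{-1}+o(1)\big)\int|\nabla g|^2d\mu^0\le\big(\lambda(\nu)^{-1}+o(1)\big)\int|\nabla g|^2e^{-h}d\mu^0 .$$

(iii) *The clock is accurate.* By variation of constants, with $\tilde B$ the Brownian motion driving $R$,
$$R_t-e^{\rho(n+2-t)}=\int_0^te^{-\rho(t-s)}\big(\sqrt2\,d\tilde B_s+O(1)\,ds\big).$$
This tends to $0$ in probability, uniformly on $[0,2n]$. Hence $\vartheta(R_t)\to t$ in probability, uniformly on $[0,n+2]$. So, with probability tending to one, both of the following hold:

- $|R_t|\le2$ on $[n+2,2n]$;
- on $[0,2n]$, the drift of $Y$ differs from $-W'(Y_t)-\partial_yh(t,Y_t)$ by at most $1/n$.

Choose $\rho=\rho_n$ so large that $U$ is convex, the errors in (ii) are at most $1/n$, and the event in (iii) has probability at least $1-1/n$. Then $\lambda_n\to1/4$, and the invariant measures have uniformly bounded first moments.

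**The profile.** Now let $n\to\infty$. Let $B$ be the Brownian motion driving $Y$, let $Z=B_n/\sqrt n$, and let $\tau$ be the hitting time of $1$ by $Y$. On the event in (iii), until time $2n$ or the exit of $Y$ from $[1,3n]$,
$$dY_t=\Big(-1+O(1/n)+\sigma b_{t-n}\big((Y_t-d)/\sigma\big)\Big)dt+\sqrt2\,dB_t .$$
Integrate this equation, using Grönwall's lemma on $[n,n+1]$. Uniformly in each range,
$$Y_t=\begin{cases}n+d-t+\sqrt2B_t+O_{\mathbb P}(1),&0\le t\le n,\\ d+\sigma F_{t-n}(Z)+O_{\mathbb P}(1),&n\le t\le n+1,\\ n+d+\sigma\psi(Z)-t+O_{\mathbb P}(\sqrt d),&n+1\le t\le\tau\wedge(n+2d).\end{cases}$$
These estimates hold a priori up to the exit time. Since $\sqrt d\ll\sigma\ll d\ll n$, they show that with probability tending to one the exit occurs in the third range, through the point $1$. They also give
$$\tau=n+d+\sigma\psi(Z)+o_{\mathbb P}(\sigma).$$

Fix $u\in\mathbb R$ and put $t=n+d+u\sigma$. The law of $\psi(Z)$ has no atoms. Hence $\mathbb P(Y_t>\sqrt\sigma)\ge\mathbb P(\psi(Z)>u)-o(1)$, whereas $\mu(y>\sqrt\sigma)\to0$. Therefore
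$$\mathrm{tv}_n(t)\ge\mathbb P(\psi(Z)>u)-o(1).$$

Conversely, with probability tending to one, the process at time $\tau$ is within distance $3$ of the origin. Integrating (6) against $\mu(dx')$ shows that, from such a point, the distance to equilibrium after time $\sqrt\sigma$ is $O(\sigma^{-1/4})$. By the strong Markov property,
$$\mathrm{tv}_n(t)\le\mathbb P(\tau>t-\sqrt\sigma)+o(1)=\mathbb P(\psi(Z)>u)+o(1).$$

Thus $\mathrm{tv}_n(n+d+u\sigma)\to\Phi(-\psi^{-1}(u))$, a continuous and strictly decreasing function of $u$. Inverting,
$$t^{(n)}_{\rm mix}(\Phi(-z))=n+d+\sigma\psi(z)+o(\sigma).$$
In particular $t_n\sim n$ and $\sqrt{t_n/(2\lambda_n)}\sim\sigma$. Therefore $\psi_n\to\psi$ pointwise, and hence locally uniformly. ∎

## 6. Proof of Theorem 3

We follow the two-step scheme of [S]: regularize using curvature, then apply the spectral gap. The regularization combines local reverse hypercontractivity (see [BBG]) with the overlap measure used in [PS1].

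Put $t_0=t_{\rm mix}(1-\varepsilon)$, $K=\log(2/\varepsilon)$ and $d=\sqrt{K/(2\lambda)}$. Define $t$ by $\sqrt t=\sqrt{t_0}+d$. Let $q(s)=1-\sqrt{t_0t}/s$, so that $sq'=1-q$. Set
$$\alpha=-q(t_0)=d/\sqrt{t_0},\qquad\beta=q(t)=d/\sqrt t .$$
Then $1/\beta=1+1/\alpha$.

Let $g$ be smooth, positive, and constant outside a compact set. Write $u=u_s=P_{t-s}g$. For $s\in[t_0,t]$ with $q(s)\ne0$, inequality (5) applied to $u^q$ gives
$$\frac d{ds}\log\|u_s\|_{L^{q(s)}(\mu_s)}=\frac{q'q^{-2}\,\mathrm{Ent}_{\mu_s}(u^q)+(q-1)\int u^{q-2}|\nabla u|^2d\mu_s}{\int u^q\,d\mu_s}\le0 .$$
The quantity being differentiated is continuous across $q=0$. Hence
$$\|g\|_{L^\beta(\mu_t)}\le\|u_{t_0}\|_{L^{-\alpha}(\mu_{t_0})} .$$

The measure $\mu_{t_0}\wedge\mu$ has mass $\varepsilon$. By Jensen's inequality and the invariance of $\mu$,
$$\int u_{t_0}^{-\alpha}\,d\mu_{t_0}\ge\int u_{t_0}^{-\alpha}\,d(\mu_{t_0}\wedge\mu)\ge\varepsilon^{1+\alpha}\Big(\int g\,d\mu\Big)^{-\alpha}.$$
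Combining the last two displays and approximating indicators, we obtain
$$\big(\varepsilon\,\mu_t(A)\big)^{1/\beta}\le\mu(A)\qquad\text{for every Borel set }A .$$

Take $A=\{f_t>e^k\}$ with $k=(2/\beta-1)K$. Since $\mu(A)\le e^{-k}\mu_t(A)$ and $\varepsilon\ge e^{-K}$, we get $\mu_t(A)\le e^{-K}=\varepsilon/2$. Moreover $\int_{A^c}f_t^2\,d\mu\le e^k$. Applying the spectral gap to $f_t\mathbf 1_{A^c}$ gives
$$\mathrm{tv}(t+s)\le\frac\varepsilon2+e^{k/2-\lambda s}.$$
The right side equals $\varepsilon$ for $s=(k/2+K)/\lambda=2d\sqrt t+d^2$. Hence
$$\sqrt{t_{\rm mix}(\varepsilon)}\le\sqrt t+d=\sqrt{t_0}+\sqrt{2K/\lambda}.\qquad∎$$
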